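\documentclass[12pt]{iopart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{iopams}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\letter{The short pulse equation and its complete hierarchy of constraints}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The short pulse equation (SPE) and its regularization are considered with rapidly decaying initial data of any size. It is proved that the first integral constraint violated by the data determines exactly both the jump of a temporal derivative and an oscillatory algebraic tail. The solution stays rapidly decaying if and only if all the constraints hold, and data with this property are dense. For the SPE, exponentially decaying data satisfy all the constraints precisely when they are reflectionless, and no nonzero compactly supported datum does. For the regularized equation, in contrast, compactly supported data that satisfy all the constraints are dense.
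\end{abstract}

\maketitle

An optical pulse that extends over many periods of its carrier can be described by its envelope, which obeys the nonlinear Schr\"odinger equation. A pulse only a few cycles long has no meaningful envelope. For such pulses Sch\"afer and Wayne \cite{sw} derived from Maxwell's equations the short pulse equation (SPE)
\begin{equation}
u_{xt}=u+\frac16(u^3)_{xx}. \label{spe}
\end{equation}
It is integrable \cite{sak1} and has smooth, exponentially localized pulse solutions \cite{sak2}.

We treat the SPE as a member of the family
\begin{equation}
u_{xt}=u+f(u)_{xx}+\beta u_{xxxx},\qquad u(0,x)=u_0(x), \label{gen}
\end{equation}
where $\beta\in\R$ and $f$ is a smooth real function with $f(0)=f'(0)=0$. The family contains the regularized SPE (RSPE) \cite{cmj}, for which $f=u^3/6$ and $\beta\ne0$, and the Ostrovsky equation \cite{ost}, for which $f$ is quadratic. All data are real and belong to the Schwartz space $\cS$. A solution is a real function that lies in $C(I;H^s)$ for every $s$, where $I$ is an open interval containing $0$. The usual energy method provides such a solution, because the linear evolution is unitary on $H^s$; for the SPE see Refs.~\cite{sw,ssk}.

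To find $u_t$ from Eq.~(\ref{gen}) one must integrate in $x$, and the result can decay at both ends only if $\int u\,\ud x=0$. Horikis \cite{hor} showed by a formal Fourier calculation that data violating this constraint still evolve, but that $u_t$ then jumps at $t=0$. He also observed that differentiation in time generates infinitely many further constraints. Here we determine what each of them does.

To write them down, put
\[
Ag(x)=-\int_x^{\infty}g(y)\,\ud y,\qquad B=\beta\partial_x^3,
\]
and define the formal time derivatives of the solution by
\begin{equation}
u_{n+1}=(A+B)u_n+\partial_xF_n,\qquad
F_n=\partial_t^nf\Big(\sum_{j\le n}\frac{t^j}{j!}u_j\Big)\Big|_{t=0}. \label{rec}
\end{equation}
If $u_0,\dots,u_n\in\cS$, set $M_n=\int u_n\,\ud x$. Then $u_{n+1}\in\cS$ exactly when the $n$th constraint, $M_n=0$, holds. Assuming in each case that the earlier constraints hold,
\[
M_0=\int u_0\,\ud x,\quad M_1=-\int xu_0\,\ud x,\quad
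M_2=\int\Big[\frac{x^2}{2}u_0+f(u_0)\Big]\ud x .
\]
The \emph{index} $m$ of $u_0$ is the first $n$ with $M_n\neq0$, and $m=\infty$ if there is none.

\begin{theorem}\label{t1}
Let $u$ be a solution of Eq.~(\ref{gen}) whose datum has index $m$.

(i) The solution is smooth in each of the closed regions $t\ge0$ and $t\le0$. Its derivatives of order at most $m$ are continuous across $t=0$. If $m<\infty$, then for every $x$
\begin{equation}
\partial_t^{m+1}u(0+,x)-\partial_t^{m+1}u(0-,x)=-M_m. \label{jump}
\end{equation}

(ii) For $t\ne0$ the solution decays faster than any power as $x\to\sign(t)\infty$. If $m<\infty$, then as $x\to-\sign(t)\infty$, locally uniformly in $t\in I$,
\begin{equation}
\fl u(t,x)=-(\sign\,t)^mM_m\Big|\frac tx\Big|^{(m+1)/2}J_{m+1}\big(2\sqrt{|tx|}\big)
+O\big(|x|^{-m/2-5/4}\big), \label{tail}
\end{equation}
where $J_\nu$ is the Bessel function. If $m=\infty$, then $u\in C^\infty(I;\cS)$.

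(iii) For $t\ne0$ every constraint holds in the sense that
\begin{equation}
\lim_{R\to\infty}\int\partial_t^nu(t,x)\,\chi(x/R)\,\ud x=0 \label{abel}
\end{equation}
for all $n\ge0$ and $\chi\in C_c^\infty$. Without the cutoff, the integral converges absolutely if and only if $n<m$. It converges as an improper integral if and only if $n\le m$, and its value is then zero.
\end{theorem}

The case $m=0$ of Eq.~(\ref{jump}) is the discontinuity found in Ref.~\cite{hor}. The tail in Eq.~(\ref{tail}) oscillates with amplitude $\pi^{-1/2}|M_m|\,|t|^{m/2+1/4}|x|^{-m/2-3/4}$. Hence, for $t\neq0$ and $r\ge0$,
\[
|x|^ru(t,\cdot)\in L^2\quad\Longleftrightarrow\quad r<\frac m2+\frac14 .
\]
In particular, the full set of constraints is necessary for rapid decay at a single time $t\ne0$, and sufficient for rapid decay at all times. Theorems \ref{t2}--\ref{t4} below describe the data that satisfy it.

Similar constraints for the Kadomtsev--Petviashvili equations were analysed in Refs.~\cite{av,aw,bpp}. For those equations Molinet, Saut and Tzvetkov \cite{mst} proved that the first one holds for $t\neq0$, by writing the propagator as the derivative of a decaying function; we use this idea for part (iii). For the Ostrovsky equation the adjustment to the constraint is discussed in Refs.~\cite{ben,gri}. The rigorous decay results that we know concern rougher data and much weaker decay. They give persistence of $|x|^ru\in L^2$ for $3/8<r\le1/2$ under a low-frequency hypothesis \cite{bjm}, and convergence to zero as $|x|\to\infty$ for high-power nonlinearities \cite{yyy}. The necessity of $M_0=M_1=M_2=0$ for localized SPE solutions is noted in Ref.~\cite{kurt}, and decay at two times is known to force moment conditions for the Benjamin--Ono equation \cite{fp}. The Bessel kernel and the scaling vector field used below are standard tools; see, e.g., Refs.~\cite{ps,oka}.

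We begin the proof in Fourier space, with $\hat g(k)=\int g\,\ue^{-ikx}\ud x$. Since Eq.~(\ref{gen}) is invariant under $(t,x)\to(-t,-x)$, we work on $0\le t\le T$, with $T\in I$. Estimates are uniform on this interval unless stated otherwise, and $\jap x=(1+x^2)^{1/2}$. Integrating the transformed equation for $k\neq0$ gives
\begin{equation}
u=W(t)u_0+\cN f(u),\qquad \cN G(t)=\int_0^tW(t-\tau)G_x(\tau)\,\ud\tau. \label{duh}
\end{equation}
Here $W(t)=E(t)\ue^{tB}$, and $E(t)$ is the multiplier $\ue^{t/ik}$.

For integer $\nu$ let $P_\nu(t,z)=(t/z)^{\nu/2}J_\nu(2\sqrt{tz})$. Then $\partial_zP_\nu=-P_{\nu+1}$ and $\partial_tP_\nu=P_{\nu-1}$, while $P_\nu(t,0)=t^\nu/\nu!$ for $\nu\ge0$. For $\nu\geq0$ we also have $|P_\nu|\le Ct^\nu(1+tz)^{-\nu/2-1/4}$, so that
\begin{equation}
|P_0|\le C,\qquad |P_\nu(t,z)|\le C\jap z^{-\nu/2-1/4}\quad(\nu\ge1,\ z\ge0). \label{pb}
\end{equation}
The power series of $P_1$ gives $\int_0^\infty P_1\ue^{-pz}\ud z=1-\ue^{-t/p}$ for $\mathrm{Re}\,p>0$. Take $p=\epsilon-ik$ and let $\epsilon\downarrow0$, noting that $|\ue^{-t/p}|\le1$ and $P_1\in L^2(0,\infty)$. For $g\in\bigcap_sH^s$ this yields the case $l=0$ of
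\begin{equation}
\partial_x^lE(t)g=\sum_{j=0}^l\frac{t^j}{j!}g^{(l-j)}(x)-\int_0^\infty P_{l+1}(t,z)g(x+z)\,\ud z. \label{ker}
\end{equation}
The other cases follow by integration by parts.

Two kinds of function space are needed. For $r\ge0$ and $N\in\{0,1,\dots,\infty\}$, let $Z^r_N$ consist of the functions on $[0,T]\times\R$ whose $x$-derivatives of all orders $l\geq0$ are continuous and satisfy
\[
|\partial_x^lv|\le C_l\jap x^{-r-\min(l,N)/2}.
\]
Write $Z^r=Z^r_\infty$. Then $Z^r_NZ^{r'}_N\subset Z^{r+r'}_N$. On the spaces $Z^r$, the operator $\partial_x$ raises $r$ by $1/2$ and $x\partial_x$ lowers it by $1/2$. If $v\in Z^r_N$, then $f'(v)\in Z^r_N$ and $f(v)\in Z^{2r}_N$.

Let $\cX$ consist of the smooth functions on $[0,T]\times\R$ such that each $\partial_t^j\partial_x^lv$ decays faster than any power as $x\to+\infty$ and is $O(|x|^{q_j})$ as $x\to-\infty$, with $q_j$ independent of $l$.

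The Airy factor $\ue^{tB}$ is harmless. For each $p$ there is a $q$ such that $(1+k^2)^{-q}\ue^{-i\beta k^3t}$ and its $t$-derivative have integrable $k$-derivatives up to order $p$. Thus
\[
\ue^{tB}g=\kappa_t*(1-\partial_x^2)^qg,\qquad |\kappa_t|+|\partial_t\kappa_t|\le C\jap x^{-p}.
\]
It follows that $\ue^{tB}$ preserves $\cS$, the bounds defining $Z^r_N$, and any power decay of all derivatives at $+\infty$. It also preserves the integral of a Schwartz function.

This representation and Eq.~(\ref{ker}) define $W(t)$ on the time slices $g$ of functions in $\cX$. For such $g$,
\[
\partial_tE(t)g=-\int_0^\infty P_0(t,z)\,g(x+z)\,\ud z=E(t)Ag,
\]
and $A$ commutes with $\ue^{tB}$. Hence $\partial_tW(t)g=W(t)(A+B)g$. Suppose now that $v,G\in\cX$ satisfy
\begin{equation}
v_{xt}=v+\beta v_{xxxx}+G_{xx}. \label{lin}
\end{equation}
Integration from $+\infty$ gives $v_t=(A+B)v+G_x$. Differentiating $W(t-\tau)v(\tau)$ in $\tau$, we obtain
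\begin{equation}
v=W(t)v(0)+\cN G. \label{duh2}
\end{equation}

\begin{lemma}\label{l1}
(a) If $\phi\in\cS$, then $W(t)\phi\in Z^{3/4}$, all its $x$-derivatives decay faster than any power as $x\to+\infty$, and for $x\le-1$
\begin{equation}
\partial_x^lW(t)\phi=-P_{l+1}(t,|x|)\int\phi\,\ud y+O\big(|x|^{-l/2-5/4}\big). \label{las}
\end{equation}

(b) Let $G$ lie in $\cX$, or in $C([0,T];H^s)$ for all $s$. If $G\in Z^r_N$ with $r>0$, then $\cN G\in Z_N^{\min(r,5/4)}$. If in addition all $x$-derivatives of $G$ are $O(x^{-c})$ as $x\to+\infty$, with $c>0$, then so are those of $\cN G$.
\end{lemma}

\pf By the properties of $\ue^{tB}$ it suffices to treat $E(t)\phi$ and $E(t)G_x$. Only the integral in Eq.~(\ref{ker}) needs attention.

(a) Write the integral as $\int_x^\infty P_{l+1}(t,y-x)\phi(y)\,\ud y$. The region $|y|>|x|/2$, which is the whole range when $x>0$, contributes less than any power of $|x|$. For $x\le-1$ and $|y|\le|x|/2$, Eq.~(\ref{pb}) gives $P_{l+1}(t,y-x)=P_{l+1}(t,|x|)+O(|y||x|^{-l/2-5/4})$.

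(b) Now the integral is $\int_x^\infty P_2(t,y-x)G(y)\,\ud y$, with $|P_2|\le C\jap{y-x}^{-5/4}$. This kernel is integrable and involves only $y\ge x$. That proves the last assertion and the bounds for $x\ge-2$.

Fix $x_0<-2$ and split $G=\theta G+(1-\theta)G$. Here $\theta$ is a cutoff at scale $|x_0|$, equal to $1$ for $|y|\le|x_0|/4$ and to $0$ for $|y|\ge|x_0|/2$. Differentiate $l$ times at $x=x_0$. In the first part let the derivatives fall on the kernel, which gains $|x_0|^{-l/2}$ by Eq.~(\ref{pb}). In the second let them fall on $(1-\theta)G$, which gains $|x_0|^{-\min(l,N)/2}$. Both parts are therefore at most
\[
\fl C|x_0|^{-\min(l,N)/2}\int\jap{y-x_0}^{-5/4}\jap y^{-r}\ud y
\le C|x_0|^{-\min(l,N)/2-\min(r,5/4)}.
\]
Integration in $\tau$ completes the proof. \epf

\begin{lemma}\label{l2}
The solution lies in $Z^{3/4}\cap\cX$, and $\partial_t^nu(0+,x)=u_n(x)$ for all $n$.
\end{lemma}

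\pf We first obtain a little decay. The function $v=u_x$ satisfies $v_t=u+\beta v_{xxx}+(gv)_x$ with $g=f'(u)$. For the bounded weight $\omega=\jap x/(1+\epsilon\jap x)$, $0<\epsilon\le1$,
\[
\fl\frac{\ud}{\ud t}\int\omega v^2\ud x
=\int\big[-\omega'u^2+3\beta\omega'v_x^2-\beta\omega'''v^2+(\omega g_x-\omega'g)v^2\big]\ud x
\le C+C\int\omega v^2\ud x,
\]
with $C$ independent of $\epsilon$. Gronwall's inequality and the limit $\epsilon\to0$ give $\int\jap xu_x^2\,\ud x\le C$. Therefore
\[
u(x)^2\le2\int_{|y|\ge|x|}|uu_y|\,\ud y\le C\jap x^{-1/2}.
\]
The Landau--Kolmogorov inequality on half-lines, $\|u^{(l)}\|_\infty^2\le C\|u\|_\infty\|u^{(2l)}\|_\infty$, then gives $u\in Z_0^{1/8}$.

By Eq.~(\ref{duh}) and Lemma \ref{l1}, $u\in Z_0^r$ implies $u\in Z_0^{\min(2r,3/4)}$. Thus $u\in Z^{3/4}_0$. Next, $u\in Z_N^{3/4}$ implies $f(u)\in Z_N^{3/2}\subset Z^1_{N+1}$, and so $u\in Z^{3/4}_{N+1}$. Hence $u\in Z^{3/4}$. In the same way, any decay exponent of the $x$-derivatives of $u$ at $+\infty$ can be doubled, so they decay faster than any power there.

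We may now integrate Eq.~(\ref{gen}) from $+\infty$ to get $u_t=(A+B)u+f(u)_x$. Repeated differentiation in $t$ shows that $u\in\cX$ and reproduces Eq.~(\ref{rec}). \epf

Call $v\in\cX$ \emph{admissible} if $v(0)\in\cS$ and $v$ solves Eq.~(\ref{lin}) with some $G\in\cX\cap Z^{3/2}$. For such a function, Eq.~(\ref{duh2}) and Lemma \ref{l1} give
\begin{equation}
v\in Z^{3/4},\qquad v-W(t)v(0)\in Z^{5/4}. \label{adm}
\end{equation}
Moreover,
\begin{equation}
\fl Av=-\int_0^\infty P_0(t,z)\,\big(\ue^{tB}v(0)\big)(x+z)\,\ud z+\int_0^tW(t-\tau)G(\tau)\,\ud\tau, \label{av}
\end{equation}
since both sides have $x$-derivative $v$ and vanish at $+\infty$. The last term is bounded in $H^1$, and $P_0(t,z)\to0$ as $z\to\infty$ when $t>0$. So $Av$ is bounded, and for each $t>0$ it tends to zero as $|x|\to\infty$.

It follows that $v_t=(A+B)v+G_x$ is bounded, while $v_{xt}\in Z^{3/4}$ by Eq.~(\ref{lin}). Thus every admissible $v$ satisfies
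\begin{equation}
v_t\in Z^0,\qquad \Gamma v\in Z^0,\qquad\mbox{where }\Gamma=t\partial_t-x\partial_x . \label{z0}
\end{equation}

\begin{lemma}\label{l3}
For all integers $i\ge0$ and $0\le j\le m$, the function $v_{ij}=\Gamma^i\partial_t^ju$ is admissible.
\end{lemma}

\pf Its initial value is $(-x\partial_x)^iu_j\in\cS$. The field $\Gamma$ commutes with $\partial_x\partial_t$, and $\Gamma\partial_x=\partial_x(\Gamma+1)$. So $v_{ij}$ solves Eq.~(\ref{lin}) with the source $G_{ij}\in\cX$ given by
\[
G_{0j}=\partial_t^jf(u),\qquad G_{i+1,j}=(\Gamma+2)G_{ij}+4\beta\partial_x^2v_{ij}.
\]

We use induction on $i+j$, the case $i=j=0$ being Lemma \ref{l2}. For $i+j>0$, the difference $G_{ij}-f'(u)v_{ij}$ involves only functions $v_{i'j'}$ with $i'\le i$, $j'\le j$ and $i'+j'<i+j$. Each of its terms either has at least two factors in $Z^{3/4}$ or is a multiple of some $\partial_x^2v_{i'j}$. The difference therefore lies in $Z^{3/2}$.

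By Eq.~(\ref{z0}), $v_{ij}\in Z^0$, so $G_{ij}\in Z^{3/4}$. Equation (\ref{duh2}) and Lemma \ref{l1} improve this to $v_{ij}\in Z^{3/4}$, whence $G_{ij}\in Z^{3/2}$. \epf

We can now prove Theorem \ref{t1}. By Lemma \ref{l2} and reflection, $u$ is smooth up to $t=0$ from either side. The limits from $t<0$ obey Eq.~(\ref{rec}) with $Ag$ replaced by $\int_{-\infty}^xg\,\ud y=Ag+\int g\,\ud y$. The two sequences of limits thus agree up to order $m$, and at order $m+1$ they differ as in Eq.~(\ref{jump}). This proves (i). It also shows that the reflected datum has index $m$, with $M_m$ replaced by $(-1)^mM_m$. So for (ii) and (iii) it suffices to take $t>0$.

Fix a finite $\mu\le m$. For $j<\mu$ write the equation as
\begin{equation}
\partial_t^ju=\partial_x\partial_t^{j+1}u-\beta\partial_x^4\partial_t^ju-\partial_x^2\partial_t^jf(u). \label{desc}
\end{equation}
By Lemma \ref{l3}, $\partial_t^ju\in Z^{3/4}$ for $j\le\mu$. Induction on $p$ in Eq.~(\ref{desc}) gives $\partial_t^ju\in Z^{3/4+p/2}$ for $j\le\mu-p$. That is,
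\[
\partial_t^ju\in Z^{r_j},\qquad r_j=\frac34+\frac{\mu-j}2 .
\]
If $m=\infty$, then $\mu$ is arbitrary, and with (i) this gives $u\in C^\infty(I;\cS)$.

If $m<\infty$, take $\mu=m$. The last two terms of Eq.~(\ref{desc}) lie in $Z^{r_j+1/2}$. Iterating that equation and applying Eq.~(\ref{adm}) to $\partial_t^mu$, we find
\[
\partial_t^nu-\partial_x^{m-n}W(t)u_m\in Z^{r_n+1/2}\qquad(n\le m).
\]
By Eq.~(\ref{las}), therefore, as $x\to-\infty$,
\begin{equation}
\partial_t^nu=-M_mP_{m+1-n}(t,|x|)+O\big(|x|^{(n-m)/2-5/4}\big) \label{alln}
\end{equation}
for $n\le m$. The case $n=0$ is Eq.~(\ref{tail}), and (ii) is proved.

At a fixed $t>0$, Eq.~(\ref{alln}) also holds for $n>m$. To see this, set $\rho=\partial_t^mu+M_mP_1(t,|x|)$ on $x\le-1$. We have $\Gamma P_1=P_1$ and $\int(-x\partial_x)^iu_m\,\ud x=M_m$. Lemma \ref{l3} and Eqs.~(\ref{las}) and (\ref{adm}) then show that every $\Gamma^i\rho$ obeys the bounds of $Z^{5/4}$ on $x\le-1$. Since $t\partial_t$ is the sum of the commuting operators $\Gamma$ and $x\partial_x$, we get $\partial_t^i\rho=O(|x|^{i/2-5/4})$, as required.

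The leading term of Eq.~(\ref{alln}) has amplitude proportional to $|x|^{(n-m)/2-3/4}$. So $\partial_t^nu$ is absolutely integrable exactly when $n<m$. Its integral over half an oscillation has size $|x|^{(n-m)/2-1/4}$, so the improper integral diverges when $n>m$. When $n\le m$ it converges to zero, by Eq.~(\ref{av}) applied to $v=\partial_t^nu$.

Finally, write $t^n\partial_t^n$ as a polynomial in $\Gamma$ and $x\partial_x$, and move the factors $x\partial_x$ onto the cutoff. This reduces Eq.~(\ref{abel}) to integrals $\int v\,\tilde\chi(x/R)\,\ud x$ with $v=\Gamma^iu$ and $\tilde\chi\in C_c^\infty$. Each equals $-\int(Av)(t,Ry)\,\tilde\chi'(y)\,\ud y$, which tends to zero by dominated convergence. This completes the proof of Theorem \ref{t1}.

\medskip
Since the constraints are nonlinear and infinite in number, it is not obvious that a nonintegrable equation admits any nonzero datum of infinite index. In fact every index occurs near every datum.

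\begin{theorem}\label{t2}
Let $\phi\in C_c^\infty$, $s\ge0$, $\epsilon>0$ and $m\in\{0,1,\dots,\infty\}$. For any equation of the form (\ref{gen}) there is a $u_0\in\cS$ of index $m$ with
\[
\|u_0-\phi\|_{H^s}+\|u_0'-\phi'\|_{L^1}<\epsilon .
\]
If $m<\infty$, it can be taken compactly supported.
\end{theorem}

\pf We use successive corrections, as in Borel's lemma. Three facts follow from Eq.~(\ref{rec}) by induction.
\begin{itemize}
\item[(F1)] Suppose that $u_0$ is supported in a compact interval $K\subset[x_0,\infty)$ and that $\int_{x_0}^\infty u_j\,\ud x=0$ for $j<n$. Then $u_0,\dots,u_n$ are supported in $K$, and $M_j=\int_{x_0}^\infty u_j\,\ud x$ for $j\le n$.
\item[(F2)] If two data of index at least $n$ are supported in disjoint compact intervals, then $u_j$ and $M_j$, for $j\le n$, add when the data are added.
\item[(F3)] The data of index at least $n$ form a closed subset of $\cS$, on which $M_n$ is continuous.
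\end{itemize}

Given $n\ge0$ and $c\in\R$, we construct for all large $L$ a function $\psi\in C_c^\infty(-2L,-L)$ with
\begin{equation}
M_0=\dots=M_{n-1}=0,\qquad M_n=c, \label{block}
\end{equation}
and $|\psi^{(l)}|\le C_lL^{-n-1-l}$. Take $\eta\in C_c^\infty(-2,-1)$ with $\int\eta\,\ud x=1$, and put
\[
\psi=L^{-n-1}U_0(x/L),\qquad U_0=\sum_{i=0}^n\alpha_i\eta^{(i)} .
\]
Then $u_j=L^{j-n-1}U_j(x/L)$, where the $U_j$ obey Eq.~(\ref{rec}) with $\beta$ and $f$ replaced by $\beta L^{-4}$ and $L^{n-1}f(L^{-n-1}\,\cdot)$. Both tend to zero as $L\to\infty$, the latter locally uniformly with all derivatives.

The map $\alpha\mapsto(\int_{-2}^\infty U_j\,\ud y)_{j\le n}$ therefore converges locally uniformly to the linear map with entries $\int_{-2}^\infty A^j\eta^{(i)}\ud y$. These equal $0$ for $i>j$ and $1$ for $i=j$, so the limit is invertible. By Brouwer's theorem, for large $L$ the map takes the value $(0,\dots,0,c)$ at some $\alpha$ bounded independently of $L$. Now (F1) gives Eq.~(\ref{block}).

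Starting from $\phi$, add such functions $\psi_0,\psi_1,\dots$, each lying to the left of the support of the preceding sum. At step $n$ choose $c$ to cancel the current value of $M_n$, as (F2) allows. Choose $L$ so large that
\[
\|\psi_n\|_{H^s}+\|\psi_n'\|_{L^1}+\max_{l\le n}\|\jap x^n\psi_n^{(l)}\|_\infty<2^{-n-2}\epsilon .
\]
If $m<\infty$, choose $c$ at step $m$ so that $M_m\ne0$, and stop. If $m=\infty$, the series converges in $\cS$, and its sum has infinite index by (F3). \epf

For the SPE the constraints can also be read off the scattering data. Its Lax pair \cite{sak1} is $\Psi_x=X\Psi$, $\Psi_t=V\Psi$, where
\[
\fl X=ik\left(\begin{array}{cc}1&u_x\\u_x&-1\end{array}\right),\qquad
V=\frac{u^2}{2}X+\frac1{4ik}\left(\begin{array}{cc}1&0\\0&-1\end{array}\right)
+\frac u2\left(\begin{array}{cc}0&-1\\1&0\end{array}\right).
\]
For real $k$, the Jost solution $\Psi=(\ue^{ikx}w_1,\ue^{-ikx}w_2)^{\mathrm T}$ of the first equation is defined by
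\begin{equation}
\fl w_1=1-ik\int_x^\infty u_y\,\ue^{-2iky}w_2\,\ud y,\qquad
w_2=-ik\int_x^\infty u_y\,\ue^{2iky}w_1\,\ud y. \label{vol}
\end{equation}
Let $a(k)$ and $b(k)$ be the limits of $w_1$ and $w_2$ as $x\to-\infty$, at $t=0$. Since $X$ is anti-Hermitian, $|a|^2+|b|^2=1$. The datum is reflectionless if $b\equiv0$.

For the sine-Gordon equation in light-cone variables, it is classical that an infinite set of constraints corresponds to $b$ vanishing to all orders at the origin \cite{ft}. The first statement below is a counterpart for the SPE that identifies each constraint separately.

\begin{theorem}\label{t3}
For the SPE and every finite $\mu\le m$,
\begin{equation}
b(k)=\frac12(-2ik)^{\mu+2}M_\mu+O(k^{\mu+3}),\qquad k\to0. \label{bk}
\end{equation}
If $\ue^{\delta|x|}u_0'\in L^1$ for some $\delta>0$, then $m=\infty$ if and only if $u_0$ is reflectionless. If $\ue^{\delta|x|}u_0'\in L^1$ for every $\delta>0$, then $m=\infty$ only for $u_0=0$.
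\end{theorem}

\pf By Lemma \ref{l2}, $\Psi$ is smooth for $t\ge0$. For $k\neq0$, the vector $\Psi_t-(V-1/(4ik))\Psi$ solves the $x$-equation and tends to zero at $+\infty$, so it vanishes. Its second component reads
\begin{equation}
\partial_tw_2=\frac i{2k}w_2+\frac u2\big[(1+ikuu_x)\ue^{2ikx}w_1-ikuw_2\big]. \label{wt}
\end{equation}

Differentiate Eq.~(\ref{vol}) $j\le\mu+1$ times at $t=0$. The coefficients that appear are $u_0',\dots,u_{\mu+1}'$. All are Schwartz functions, because $u_{\mu+1}'=u_\mu+F_\mu''$. Hence the functions $\partial_t^jw_1$ and $\partial_t^jw_2$ at $t=0$ are bounded and have limits as $x\to-\infty$. Apart from $w_1=1+O(k)$, they are all $O(k)$, uniformly in $x$. Let $b_j$ be the limit of $\partial_t^jw_2$. Then
\[
b_{\mu+1}=-ik\int u_{\mu+1}'\,\ud x+O(k^2)=-ikM_\mu+O(k^2).
\]
Next differentiate Eq.~(\ref{wt}) $j\le\mu$ times at $t=0$ and let $x\to-\infty$. Since $u_0,\dots,u_\mu\in\cS$, we get $b_{j+1}=ib_j/(2k)$. Thus $b=(-2ik)^{\mu+1}b_{\mu+1}$, which is Eq.~(\ref{bk}).

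If $\ue^{\delta|x|}u_0'\in L^1$, the Neumann series of Eq.~(\ref{vol}) shows that $a$ and $b$ are analytic for $|\mathrm{Im}\,k|<\delta/2$. By Eq.~(\ref{bk}), $m=\infty$ means that $b$ vanishes to all orders at $0$, that is, $b\equiv0$.

Suppose finally that $\delta$ is arbitrary and $b\equiv0$. Then $a$ is entire and $a(k)\overline{a(\bar k)}=1$, so $a$ has no zeros. The Neumann series gives $|a|\le\cosh(|k|\,\|u_0'\|_{L^1})$ for $\mathrm{Im}\,k\ge0$, and the Phragm\'en--Lindel\"of theorem improves this to $|a|\le\ue^{C\,\mathrm{Im}\,k}$. The harmonic function $C\,\mathrm{Im}\,k-\log|a|$ is nonnegative in the upper half-plane and zero on the real axis, so it is a multiple of $\mathrm{Im}\,k$. As $a(0)=1$, we conclude that $a=\ue^{i\gamma k}$ with $\gamma$ real. But the same series gives
\[
\fl a=1-k^2\int\!\!\!\int_{x<y}u_0'(x)u_0'(y)\,\ue^{2ik(y-x)}\ud x\,\ud y+O(k^4)
=1+2ik^3\int u_0^2\,\ud x+O(k^4).
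\]
Hence $\gamma=0$ and $u_0=0$. \epf

Every nonzero Gaussian or compactly supported datum for the SPE therefore develops a tail of the form (\ref{tail}) at once. Neither decay hypothesis in Theorem \ref{t3} can be dropped. The smooth pulses of Ref.~\cite{sak2} have infinite index by Theorem \ref{t1}, and the scaling $u\to\lambda^{-1}u(t/\lambda,\lambda x)$ makes their exponential decay rate as large as we please. Also, $b(k)$ depends continuously on $u_0'\in L^1$. So Theorem \ref{t2}, applied to a nonzero $\phi$, gives Schwartz data of infinite index that are not reflectionless.

\medskip
We close with the RSPE. It was suggested in Ref.~\cite{hor} that the regularization leaves the analysis unchanged. Theorem \ref{t1} confirms this for the jumps and the tails, where $\beta$ enters only through the numbers $M_n$. One might expect the last assertion of Theorem \ref{t3} to survive as well. It does hold for compactly supported data when $f=0$, for any $\beta$, since infinite index then means that all moments of $u_0$ vanish. When the regularization and the nonlinearity act together, however, it fails.

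\begin{theorem}\label{t4}
Let $f=u^3/6$ and $\beta\neq0$. The data in $C_c^\infty$ of infinite index are dense in $H^s$ for every $s$.
\end{theorem}

\pf The main step is the following claim. \emph{Given $n\ge4$, $c\in\R$ and an open interval $\Omega$, there are functions $\psi\in C_c^\infty(\Omega)$ that satisfy Eq.~(\ref{block}) and have arbitrarily small $C^{n-3}$ norm.}

By translation we may assume that $[x_0,0]\subset\Omega$ for some $x_0<0$. Take $\eta\in C_c^\infty(x_0,0)$ with $\int\eta\,\ud x=1$. Take $h=H^{(n+1)}$, with $H\in C_c^\infty(0,1)$ chosen so that
\begin{equation}
\frac{(3\beta)^{n-2}}6\int\big(h^{(n-2)}\big)^3\ud y=1. \label{norm}
\end{equation}
Such a choice exists. Otherwise $\int g^3\ud y$ would vanish on the space of functions $g=H^{(2n-1)}$. Polarization would then show that each $g^2$ is a polynomial on $(0,1)$, and hence zero.

Let $\sigma=n-7/3$ and $\Lambda=(|c|+1)^{1/3}$. For $|\lambda|\le\Lambda$ and small $\delta>0$, consider
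\[
\psi=\sum_{i=0}^{n-1}\alpha_i\eta^{(i)}(x)+\lambda\delta^\sigma h(x/\delta).
\]
On $x\ge0$ the functions $u_j$ depend only on the last term. Put $q_j=\int_0^\infty u_j\,\ud x$. We show that, as $\delta\to0$ and uniformly in $\lambda$,
\begin{equation}
q_j\to0\quad(j<n),\qquad q_n\to\lambda^3. \label{q}
\end{equation}

On $x\geq0$ we have $u_j=\delta^{\sigma-3j}U_j(x/\delta)$, where $U_0=\lambda h$ and
\[
U_{j+1}=(\delta^4A+B)U_j+\delta^{2\sigma+2}\partial_yF_j[U].
\]
Thus $u_j$ is an odd polynomial in $\lambda$, say $u_j=\lambda u_j^{[1]}+\lambda^3u_j^{[3]}+\cdots$, and it vanishes for $x\geq\delta$. For $j\le n$, the terms of degree five or more contribute $O(\delta^{5\sigma+5-3n})=O(\delta^{2n-20/3})$ to $q_j$. This tends to zero because $n\ge4$. The linear term is
\[
u_j^{[1]}=\delta^{\sigma-3j}\big((\delta^4A+B)^jh\big)(x/\delta).
\]
For $j\le n$ it is the derivative of a function in $C_c^\infty(0,\delta)$, so it contributes nothing.

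The cubic term is
\[
u_j^{[3]}=\sum_{i<j}(A+B)^{j-1-i}\partial_xG_i,
\]
where $G_i\in C_c^\infty(0,\delta)$ is $F_i$ evaluated on the functions $u_l^{[1]}$. We have
\[
\|G_i\|_{L^1}=O(\delta^{3\sigma+1-3i})=O(\delta^{3(n-2-i)}).
\]
Each $(A+B)^p\partial_xG_i$ is a combination of derivatives of $G_i$, whose integrals vanish, and of terms $A^rG_i$ with $r\ge0$, whose integrals over $(0,\delta)$ are $O(\|G_i\|_{L^1})$. No term of the second kind occurs for $p=0$, and for $p=1$ the only one is $G_i$. The cubic contribution to $q_j$ is therefore $O(\delta^3)$ for $j<n$. For $j=n$ its coefficient is
\[
\int G_{n-2}\,\ud x+O(\delta^3)=\frac16\,\partial_t^{n-2}\int\big(\ue^{tB}h\big)^3\ud y\,\Big|_{t=0}+O(\delta^3).
\]
Write the last integral in Fourier variables, and use $k_1^3+k_2^3+k_3^3=3k_1k_2k_3$ on $k_1+k_2+k_3=0$. The main term becomes the left side of Eq.~(\ref{norm}), and Eq.~(\ref{q}) follows.

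On $x\le0$ the recursion starts from $\sum_i\alpha_i\eta^{(i)}$, and $Au_j=-q_j-\int_x^0u_j\,\ud y$. Consequently
\[
\int_{x_0}^\infty u_j\,\ud x=q_j+\Phi_j(\alpha,q_0,\dots,q_{n-1}),\qquad j\le n,
\]
where the $\Phi_j$ are polynomials that vanish at the origin and do not depend on $\delta$ or $\lambda$. At the origin, $\partial\Phi_j/\partial\alpha_i=\int_{x_0}^0(A+B)^j\eta^{(i)}\ud x$, which is $0$ for $i>j$ and $1$ for $i=j$. The implicit function theorem gives a continuous function $\alpha(q_0,\dots,q_{n-1})$, with $\alpha(0)=0$, that makes the integrals with $j<n$ vanish.

With this choice, (F1) and Eq.~(\ref{q}) give $M_0=\dots=M_{n-1}=0$ and $M_n=\lambda^3+o(1)$, uniformly in $\lambda$. Since $M_n$ is continuous in $\lambda$, for small $\delta$ it equals $c$ at some $|\lambda|\le\Lambda$. Finally $\alpha\to0$ and $\sigma>n-3$, so $\|\psi\|_{C^{n-3}}\to0$. The claim is proved.

Now let $s\geq1$ be an integer. By Theorem \ref{t2}, any element of $H^s$ can be approximated by a compactly supported datum of index $s+3$. Inside a unit interval to the left of its support, choose disjoint open intervals $\Omega_n$, $n\ge s+3$, ordered from right to left. Using the claim and (F2), add at step $n$ a function supported in $\Omega_n$ that cancels $M_n$ and has $C^{n-3}$ norm less than $2^{-n}\epsilon$. The series converges with all its derivatives, has compact support, and changes the datum by $O(\epsilon)$ in $H^s$. By (F3) the resulting datum has infinite index. \epf

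Thus, however small $\beta\neq0$ may be, the RSPE has nonzero solutions that start with compact support and remain in $\cS$ throughout their existence. The SPE has none.

\end{document}
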